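\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\supp{\operatorname{supp}}

\title{The multiplicity-free families of subgroups\\ of the symmetric group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil and Meagher, and independently Wildon, found all infinite families of
multiplicity-free permutation representations of the symmetric groups. We give
a short proof of this classification that uses neither Saxl's reduction
theorem, nor plethysms, nor a computer.
\end{abstract}

\section{Introduction}

A subgroup $H$ of $S_n$ is \textsl{multiplicity free} if no irreducible
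character is repeated in the permutation character of $S_n$ on the cosets of
$H$. The purpose of this paper is to simplify the classification of these
subgroups. We first recall where the problem comes from, then state the
results and collect the tools.

\subsection{Set-partitions}

Two partitions of a $k\ell$-set into $k$ cells of size $\ell$ can be compared
by recording how the cells of one meet the cells of the other. Each
intersection pattern defines a relation on the set of such partitions. In
their work on qualitatively independent partitions, Godsil and
Meagher~\cite{GM} asked when the matrices of these relations commute. This
happens exactly when $S_\ell\wr S_k$ is multiplicity free, and so they were led
to classify the multiplicity-free subgroups. Here we use the connection in the
other direction: much of the classification can be read off from the
permutations that fix two set-partitions at once.

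\subsection{Results}

Put $W_\ell=S_\ell\wr S_2$ and $B_k=S_2\wr S_k$. For either group, let $\sigma$
be the sign of the action on points and $\psi$ the sign of the action on
blocks. We write $K[\theta]$ for the kernel of a linear character $\theta$ of a
group $K$. Let
\[
G_5=AGL(1,5),\qquad G_6=PGL(2,5),\qquad G_9=P\Gamma L(2,8),
\]
acting on $5$, $6$ and $9$ points. Subgroups of $S_n$ are listed up to
conjugacy. The following is the main theorem of~\cite{GM} (Theorem~1.2 there).

\begin{theorem}\label{thm:main}
Every group in the table below is multiplicity free. Among all subgroups of all
finite symmetric groups, only finitely many others are multiplicity free.
\begin{center}\upshape
\begin{tabular}{llc}
Subgroup & Condition & Degree\\ \hline
$S_n$, \ $A_n$ & & $n$\\[2pt]
$W_\ell$ & & $2\ell$\\
$W_\ell[\sigma]$, \ $W_\ell[\sigma\psi]$, \ $A_\ell\wr S_2$ & $\ell\ge3$ & $2\ell$\\[2pt]
$B_k$ & & $2k$\\
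$B_k[\sigma]$ & $k$ odd & $2k$\\[2pt]
$S_k\times S_m$ & & $k+m$\\
$(S_k\times S_m)\cap A_{k+m}$ & $k\le m$, $(k,m)\ne(1,2),(2,2)$ & $k+m$\\
$A_k\times S_m$ & $k\ne2$ & $k+m$\\
$A_k\times A_m$ & $3\le k\le m-2$ & $k+m$\\[2pt]
$G_j\times S_k$ & $j=5,6,9$ & $j+k$\\
$G_5\times A_k$ & $k\ge4$ & $5+k$\\
$G_6\times A_k$ & $k\ge3$ & $6+k$\\
$G_9\times A_k$ & $k\ge11$ & $9+k$\\
$(G_5\times S_k)\cap A_{5+k}$ & $k\ge5$ & $5+k$\\
$(G_6\times S_k)\cap A_{6+k}$ & $k\ge2$ & $6+k$\\[2pt]
$S_1\times W_\ell$ & & $2\ell+1$\\
$S_1\times W_\ell[\sigma]$, \ $S_1\times W_\ell[\sigma\psi]$ & $\ell\ge3$ & $2\ell+1$\\
$S_1\times B_k$ & & $2k+1$
\end{tabular}
\end{center}
\end{theorem}

We have made three small adjustments to the table in~\cite{GM}. The groups
$A_2\wr S_2$ and $(S_1\times S_2)\cap A_3$ are left out, as they are not
multiplicity free. The family $A_k\times S_2$ is included, in agreement
with~\cite[Proposition~1.6]{GM}. Finally, $W_\ell[\sigma\psi]$ is written there
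as a semidirect product; we define it by its character because the extension
does not split when $\ell$ is even.

Our proof of Theorem~\ref{thm:main} is elementary. If one estimate in it is
replaced by Mar\'oti's bound on the orders of primitive groups, which depends
on the classification of finite simple groups, then it also gives the explicit
form of the result found in~\cite{GM,Wildon}.

\begin{theorem}\label{thm:explicit}
For $n\ge20$, a subgroup of $S_n$ is multiplicity free if and only if it is in
the table or is one of
\begin{enumerate}[(a)]
\item $B_k[\psi]$ with $k\in\{11,12,16,20,24\}$;
\item $B_k[\sigma\psi]$ with $k\in\{12,13,16,17,20,24,28,32\}$.
\end{enumerate}
Hence, for every $n$, a multiplicity-free subgroup of $S_n$ that is not in the
table has index at most $64!/(2^{31}\,32!)$.
\end{theorem}

Godsil and Meagher also tabulate by computer the groups of smaller degree that
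lie outside the families. We do not repeat that finite calculation.

The earlier proofs rest on work of Saxl~\cite{Saxl}, who gave a list of
candidates for $n>18$. Wildon~\cite{Wildon} starts from this list, while Godsil
and Meagher quote Saxl for the primitive groups and for the subgroups of $B_k$.
Both papers then decompose characters induced from wreath products.
Turek~\cite{Turek} treats the more general problem for induced characters,
using the classifications of multiplicity-free products and plethysms of Schur
functions.

Our main tool is the observation that a multiplicity-free subgroup of a group
$K$ has the same orbits as $K$ on the cosets of $K$. Together with a converse
for subgroups of index two, this removes the need for plethysms and does most
of the work of Saxl's reduction. The primitive groups are handled by a short
commutator argument. Beyond textbook material on permutation groups~\cite{DM}
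and on the characters of $S_n$~\cite{JK}, the proof of Theorem~\ref{thm:main}
quotes one result, which is also used in~\cite{GM}. A group is
\textsl{$i$-homogeneous} if it is transitive on $i$-sets, and
\textsl{set-transitive} if this holds for every $i$.

\begin{theorem}[Beaumont and Peterson~\cite{BP}]\label{thm:BP}
The set-transitive groups are $S_k$, $A_k$ with $k\ge3$, the groups $G_5$,
$G_6$, $G_9$, and $PGL(2,8)$ on nine points.
\end{theorem}

\subsection{Representation Theory}

Throughout, $S_n=\Sym(\Omega)$ acts on the right, and $H^\Delta$ is the group
induced by $H$ on an invariant set $\Delta$. Let $\pi_H$ be the permutation
character of $S_n$ on the cosets of $H$. Then $\langle\pi_H,\pi_K\rangle$ counts
the orbits of $H$ on the cosets of $K$. If $H\le K$ then $\pi_K$ is a summand of
$\pi_H$, so every overgroup of a multiplicity-free group is multiplicity free.

We identify irreducible characters with partitions. Multiplication by the sign
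character is denoted by a prime; it conjugates partitions. If $H\not\le A_n$
then $\pi_{H\cap A_n}=\pi_H+\pi_H'$. For characters $\alpha$ of $S_k$ and
$\beta$ of $S_m$, let $\alpha\circ\beta$ be the character of $S_{k+m}$ induced
from their product, so that $\pi_{H\times K}=\pi_H\circ\pi_K$. By
\textsl{Young's rule}, for a partition $\alpha$ the character $\alpha\circ[k]$
is the sum of the partitions obtained by adding $k$ boxes to $\alpha$ in
distinct columns. For $\alpha\circ[1^k]$ the boxes go in distinct rows. In
particular
\begin{equation}\label{eq:young}
[k]\circ[m]=\sum_{i=0}^{\min(k,m)}[k+m-i,i],\qquad
[1^k]\circ[m]=[m+1,1^{k-1}]+[m,1^k].
\end{equation}

\begin{lemma}[Saxl~\cite{Saxl}]\label{lem:count}
If $H\le S_n$ is transitive and multiplicity free, and $1\le k\le n/2$, then $H$
has at most $k$ orbits on $k$-sets.
\end{lemma}

\begin{proof}
By \eqref{eq:young} the number of orbits is
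$\sum_{i=0}^k\langle\pi_H,[n-i,i]\rangle$. Each term is at most one, and
transitivity makes the term with $i=1$ zero.
\end{proof}

The next lemma is a form of the familiar fact that closed subsets of a
commutative association scheme are normal.

\begin{lemma}\label{lem:same}
Suppose $H\le K\le S_n$ and $H$ is multiplicity free. Then $H$ and $K$ have the
same orbits on the cosets of $K$. Consequently, for every $g\in S_n$ we have
$K=(K\cap K^g)H$, and $|K:H|$ divides $|K\cap K^g|$.
\end{lemma}

\begin{proof}
The characters $\pi_K$ and $\pi_H-\pi_K$ have no common constituent, so
$\langle\pi_H,\pi_K\rangle=\langle\pi_K,\pi_K\rangle$. Thus $H$ and $K$ have
equally many orbits, and hence the same ones. In particular $H$ is transitive
on the $K$-orbit of the coset $Kg$, whose stabiliser in $K$ is $K\cap K^g$.
\end{proof}

We also need \textsl{Gelfand's lemma}: if any two cosets of $K$ are interchanged
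by an element of $S_n$, then $K$ is multiplicity free. (The centraliser algebra
then consists of symmetric matrices, so it is commutative.) It yields a
converse to Lemma~\ref{lem:same}.

\begin{lemma}\label{lem:two}
Suppose any two cosets of $K$ are interchanged by some $u\in S_n$ with $u^2=1$.
Then $K$ is multiplicity free, and a subgroup $K[\theta]$ of index two is
multiplicity free if and only if $\theta$ is non-trivial on $K\cap K^g$ for
every $g\in S_n$.
\end{lemma}

\begin{proof}
By Gelfand's lemma and Lemma~\ref{lem:same}, only the sufficiency of the last
condition needs proof. Each coset of $K$ splits into two cosets of $K[\theta]$.
Let $a,b$ be cosets of $K[\theta]$, with partners $a^*,b^*$, and let $D$ be the
group fixing both $\{a,a^*\}$ and $\{b,b^*\}$. By hypothesis the stabilisers
$D_a$ and $D_b$ are proper subgroups of $D$. No group is the union of two
proper subgroups, so some $z\in D$ interchanges $a$ with $a^*$ and $b$ with
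$b^*$. Let $u$ interchange $\{a,a^*\}$ with $\{b,b^*\}$, where $u^2=1$. If
$au=b$ then $u$ interchanges $a$ and $b$. Otherwise $au=b^*$ and $bu=a^*$, and
then $uz$ interchanges $a$ and $b$. Now apply Gelfand's lemma.
\end{proof}

\section{Transitive Subgroups}

\subsection{Primitive Subgroups}

A stronger form of the first lemma is in~\cite[Lemma~4.1]{LPS}; we give a direct
proof of what we need.

\begin{lemma}\label{lem:hom}
A primitive multiplicity-free group of degree $n\ge11$ is $2$-homogeneous.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:count}, there are two orbits on pairs. They form a
regular graph $X$ and its complement, both connected by primitivity. Each
therefore has an induced path on three vertices, so some triples span one edge
of $X$ and some span two. There are at most three orbits on triples, so after
complementing if necessary, $X$ has no triangles.

Let $d$ be the valency of $X$. All non-adjacent pairs have the same number
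$c\ge1$ of common neighbours, so $n\le d^2+1$ and $d\ge4$. Take a triple
$\{u,u',v\}$ whose only edge is $uu'$. Since $u$ and $u'$ have no common
neighbour, counting neighbours of $v$ gives $2c\le d$, whence $d-c\ge2$. So $u$
has neighbours $w,w_1,w_2$ of which only $w$ is adjacent to $v$. The sets
\[
\{v,w,w_1,w_2\},\quad\{u,v,w_1,w_2\},\quad\{u,v,w,w_1\},\quad\{u,w,w_1,w_2\}
\]
span one edge, two edges, a path with three edges and a star with three edges.
Four neighbours of $u$ span no edges. Thus there are at least five orbits on
$4$-sets, contrary to Lemma~\ref{lem:count}.
\end{proof}

The next proof combines two arguments of Bochert. The first is his bound on the
minimal degree~\cite{Bochert92}; see~\cite{Schomburg} for a modern account. The
second modifies his proof~\cite{Bochert89} that the index is at least
$\lceil n/2\rceil!$, a bound slightly too weak for our purpose.

\begin{lemma}\label{lem:index}
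If $H\le S_n$ is primitive and $2$-homogeneous and does not contain $A_n$, then
$|S_n:H|\ge m!$ for some integer $m\ge(13n-30)/24$.
\end{lemma}

\begin{proof}
Write $\supp(x)$ for the set of points moved by $x$, and let $\mu$ be the least
size of the support of a non-identity element of $H$. A primitive group with a
transposition or a $3$-cycle contains $A_n$, so $\mu\ge4$. We claim that for
$x,y\in H$,
\begin{equation}\label{eq:comm}
\text{if $\supp(x)$ is not $y$-invariant, then }|\supp(x)\cap\supp(y)|\ge\mu/3.
\end{equation}
Indeed $xy\ne yx$, so these elements differ on at least $\mu$ points. But they
agree at $\alpha$ unless one of $\alpha,\alpha^x,\alpha^y$ lies in
$\supp(x)\cap\supp(y)$.

Choose $g\in H$ whose support $S$ has size $\mu$, let $\alpha\in S$ and put
$\beta=\alpha^g$. Every pair of points lies in the same number $s$ of images of
$S$ under $H$, so every point lies in $s(n-1)/(\mu-1)$ images. Hence
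$s(n-\mu)/(\mu-1)$ images contain $\alpha$ and not $\beta$. Each of these is the
support of a conjugate of $g$, so by \eqref{eq:comm} it contains at least
$\mu/3-1$ points of $S\setminus\{\alpha,\beta\}$. Each such point lies with
$\alpha$ in $s$ images. Therefore
\[
\frac{s(n-\mu)}{\mu-1}\Bigl(\frac\mu3-1\Bigr)\le s(\mu-2),
\]
which gives $n\le4\mu+6/(\mu-3)\le4\mu+6$.

Now let $\Delta$ be a largest set with $H\cap\Sym(\Delta)=1$, and put
$m=|\Delta|$. Then $m<n$ and $|S_n:H|\ge m!$. Choose an $(m+1)$-set $T$ that
meets $\Delta$ in $z=\max(0,2m+1-n)$ points, and a non-identity element $y\in H$
supported in $T$. Suppose $z+1<\mu/3$. Then $y$ moves more than $2z$ points, so
it moves some point $\gamma\notin\Delta$ to another point outside $\Delta$.
There is a non-identity element $x\in H$ supported in $\Delta\cup\{\gamma\}$,
and it must move $\gamma$. So $\supp(x)$ is not $y$-invariant, yet it meets $T$
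in at most $z+1$ points. This contradicts \eqref{eq:comm}.

Hence $z\ge\mu/3-1>0$, and $2m+1-n=z\ge(n-6)/12-1$, as required.
\end{proof}

\begin{proposition}\label{prop:primitive}
There is a constant $n_0$ such that every primitive multiplicity-free group of
degree $n>n_0$ contains $A_n$.
\end{proposition}

\begin{proof}
The index of a multiplicity-free subgroup is at most the sum $t_n$ of the
degrees of the irreducible characters of $S_n$. There are at most $2^n$ of
these, so Cauchy--Schwarz gives $t_n^2\le2^nn!$, and
$\log t_n\le\frac12n\log n+O(n)$. If the group is primitive and does not contain
$A_n$, then by Lemmas~\ref{lem:hom} and~\ref{lem:index} the logarithm of its
index is at least $\frac{13}{24}n\log n-O(n)$. So $n$ is bounded.
\end{proof}

\subsection{Imprimitive Subgroups}

The possible block systems are found as in~\cite[Lemma~2.3]{GM}.

\begin{lemma}\label{lem:blocks}
If $H$ is transitive, imprimitive and multiplicity free of degree $n\ge16$, then
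$n$ is even and $H$ lies in $W_{n/2}$ or $B_{n/2}$.
\end{lemma}

\begin{proof}
Suppose there are $b$ blocks of size $a$, where $a,b\ge3$. A $k$-set determines
a partition of $k$ by its intersections with the blocks, and sets in one orbit
determine the same partition. If $a,b\ge4$ we obtain five partitions of $4$.
Otherwise one of $a,b$ is $3$ and the other is at least $6$, and we obtain seven
partitions of $6$. Both cases contradict Lemma~\ref{lem:count}.
\end{proof}

The following standard fact will be used for intransitive groups as well.

\begin{lemma}\label{lem:diagonal}
Let $\Omega$ be the disjoint union of $L$-invariant sets $\Gamma$ and $\Delta$,
where $|\Gamma|\le|\Delta|=m$ and $m\ge7$. If $\Alt(\Delta)$ is contained in
$L^\Delta$ but not in $L$, then $|\Gamma|=m$ and $L$ has an orbit of length $m$
on $\Gamma\times\Delta$.
\end{lemma}

\begin{proof}
The kernel of $L$ on $\Gamma$ is a normal subgroup of $L^\Delta$ not containing
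$\Alt(\Delta)$, so it is trivial. Thus $m!/2\le|L|\le|\Gamma|!$, which forces
$|\Gamma|=m$ and $L\cong A_m$ or $S_m$. Proper quotients of $L$ have order at
most two, so $L$ is faithful on $\Delta$ too. As $m\ge7$, all automorphisms of
$L$ come from $S_m$, so the two actions are equivalent. The graph of an
equivalence is the required orbit.
\end{proof}

\subsubsection{Subgroups of $S_\ell\wr S_2$}

Let $\ell\ge3$ and $N=A_\ell\times A_\ell$. The quotient $W_\ell/N$ is dihedral
of order eight. Its irreducible characters are $1$, $\psi$, $\sigma$,
$\sigma\psi$ and a faithful character $\phi$ of degree two. From its subgroups
we see that the transitive groups between $N$ and $W_\ell$ are
\begin{equation}\label{eq:four}
W_\ell,\qquad W_\ell[\sigma],\qquad W_\ell[\sigma\psi],\qquad A_\ell\wr S_2 .
\end{equation}

\begin{proposition}\label{prop:W}
The group $W_\ell$ is always multiplicity free, and for $\ell\ge3$ so are all
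the groups in \eqref{eq:four}. For $\ell\ge10$ they are the only transitive
multiplicity-free subgroups of $W_\ell$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:young}, since $W_\ell$ contains
$S_\ell\times S_\ell$. Let $\ell\ge3$ and $N<H\le W_\ell$. The permutation
character of $W_\ell$ on the cosets of $H$ contains each linear character at
most once. It contains $\phi$ at most once, since $H$ is not in the kernel of
$\phi$. Now $1+\psi$, $\sigma+\sigma\psi$ and $\phi$ are induced from the
characters $[\ell]\times[\ell]$, $[1^\ell]\times[1^\ell]$ and
$[1^\ell]\times[\ell]$ of $S_\ell\times S_\ell$. So $\pi_H$ is a summand of
\[
[\ell]\circ[\ell]+[1^\ell]\circ[1^\ell]+[1^\ell]\circ[\ell],
\]
and by \eqref{eq:young} this has no repeated constituent.

Conversely let $\ell\ge10$, and let $H\le W_\ell$ be transitive and multiplicity
free. Let $P,Q$ be the blocks and $L$ the subgroup of $H$ fixing both. The
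cosets of $W_\ell$ correspond to the partitions $\{X,Y\}$ of $\Omega$ into
halves. Call $\{X,Y\}$ \textsl{matched} if $X\cap P$ is in the $H$-orbit of
$Y\cap Q$ and $Y\cap P$ is in the $H$-orbit of $X\cap Q$. This property is
preserved by $H$.

Fix $i$ with $0<i<\ell$. For $i$-sets $A\subset P$ and $B\subset Q$, consider
the partition with $X=A\cup(Q\setminus B)$. These partitions lie in one orbit of
$W_\ell$, and so in one orbit of $H$ by Lemma~\ref{lem:same}. Taking $B=A^h$
with $h\in H\setminus L$ gives a matched partition, so all of them are matched.
Hence every such $A$ is in the $H$-orbit of every such $B$, and it follows that
$L^P$ is $i$-homogeneous. By Theorem~\ref{thm:BP} it contains $\Alt(P)$.

If $L$ did not contain $\Alt(P)$, then by Lemma~\ref{lem:diagonal} the $\ell^2$
pairs meeting both blocks would include an $H$-orbit of length at most $2\ell$.
There would then be at least three orbits on pairs, contrary to
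Lemma~\ref{lem:count}. So $H$ contains $\Alt(P)$ and its conjugate $\Alt(Q)$,
and $H$ is one of the groups in \eqref{eq:four}.
\end{proof}

\subsubsection{Subgroups of $S_2\wr S_k$}

The cosets of $B_k$ correspond to the perfect matchings on $2k$ points. We
recall the usual description of pairs of matchings~\cite[VII.2]{Macdonald}. Let
$M$ be the matching fixed by $B_k$. Its union with a perfect matching $M'$
consists of alternating cycles, a common edge counting as a cycle of length
two. The half-lengths of the cycles form a partition $\nu$ of $k$, and every
partition arises. Reflecting each cycle in an axis through two opposite
vertices interchanges $M$ and $M'$, so Lemma~\ref{lem:two} applies to $B_k$.

Let $D_\nu$ be the group fixing both matchings. On a cycle of length $2i$, the
symmetries preserving both matchings form a dihedral group of order $2i$. So
$D_\nu$ is generated by the following elements, shown with their signs on the
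points and on the edges of $M$.
\begin{center}
\begin{tabular}{lcc}
Generator & $\sigma$ & $\psi$\\ \hline
rotation of a $2i$-cycle by two steps & $1$ & $(-1)^{i-1}$\\
reflection of a $2i$-cycle reversing an edge of $M$ & $(-1)^i$ & $(-1)^{\lfloor(i-1)/2\rfloor}$\\
involution exchanging two $2i$-cycles & $1$ & $(-1)^i$
\end{tabular}
\end{center}

\begin{proposition}\label{prop:B}
The group $B_k$ is multiplicity free, and $B_k[\sigma]$ is multiplicity free if
and only if $k$ is odd. For $k\ge5$ the other multiplicity-free subgroups of
$B_k$ are exactly
\begin{enumerate}[(a)]
\item $B_k[\psi]$ for $k\in\{7,8,11,12,16,20,24\}$;
\item $B_k[\sigma\psi]$ for $k\in\{5,6,8,9,12,13,16,17,20,24,28,32\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two}, $B_k$ is multiplicity free, and a subgroup
$B_k[\theta]$ of index two fails to be so exactly when $\theta$ is trivial on
some $D_\nu$. From the table, $\sigma$ is trivial on $D_\nu$ precisely when all
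parts of $\nu$ are even. Such a $\nu$ exists if and only if $k$ is even.

Similarly $\psi$ is trivial on $D_\nu$ precisely when the parts are distinct and
congruent to $1$ modulo $4$, and $\sigma\psi$ precisely when they are distinct
and congruent to $3$ modulo $4$. The number of parts determines $k$ modulo $4$,
and we can always add $4$ to the largest part. So in each residue class a
suitable $\nu$ exists from some least value of $k$ onwards. For $\psi$ these
least values are the partial sums $1,6,15,28$ of $1+5+9+13$. For $\sigma\psi$
they are the partial sums $3,10,21,36$ of $3+7+11+15$. The values of $k\ge5$
that are missed are those in (a) and (b).

Now let $k\ge5$ and let $H\le B_k$ be multiplicity free. By
Lemma~\ref{lem:same} the index $|B_k:H|$ divides both
\[
|D_{[k]}|=2k\qquad\text{and}\qquad|D_{[k-1,1]}|=4(k-1),
\]
so it divides $4$. The group $C=B_k[\sigma]\cap B_k[\psi]$ is $E\rtimes A_k$,
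where $E$ is the even-weight subgroup of $S_2^k$. It is perfect, because $A_k$
is perfect and $[E,A_k]=E$. Since $S_4$ is soluble, $C$ acts trivially on the
cosets of $H$ in $B_k$, and so $C\le H$. Finally $H\ne C$, as no odd $k$ occurs
in both (a) and (b). Hence $H$ is $B_k$ or the kernel of $\sigma$, $\psi$ or
$\sigma\psi$.
\end{proof}

\section{Intransitive Subgroups}

We first check the intransitive groups in the table. The next two propositions
are applications of Young's rule, as they are in~\cite{GM,Wildon}.

\begin{proposition}\label{prop:young}
The four families of subgroups of $S_k\times S_m$ in the table are multiplicity
free. If $k\ge3$ and $m\in\{k,k+1\}$, then $A_k\times A_m$ is not.
\end{proposition}

\begin{proof}
The constituents of $[k]\circ[m]$ are distinct and have at most two rows. One of
them also lies in the conjugate character $[1^k]\circ[1^m]$ only if it fits in a
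$2\times2$ square, which requires $k,m\le2$. This deals with $S_k\times S_m$ and
its even subgroup, the case $k=m=1$ being trivial. It also covers
$A_1\times S_m$. For $k\ge3$, the character of $A_k\times S_m$ is obtained by
adding to $[k]\circ[m]$ the two hooks in $[1^k]\circ[m]$, and these have at least
three rows. For $3\le k\le m$, the character of $A_k\times A_m$ is the sum of
$[k]\circ[m]$, its conjugate, and four hooks with at least three rows and three
columns. The first rows of the hooks have lengths $k,k+1,m,m+1$, so they are
distinct if and only if $m\ge k+2$.
\end{proof}

For the groups $G_j$ we need the known decompositions
\begin{gather*}
\pi_{G_5}=[5]+[2,2,1],\qquad \pi_{G_6}=[6]+[2,2,2],\\
\pi_{G_9}=[9]+[1^9]+[5,1^4]+[4,4,1]+[3,2,2,2].
\end{gather*}
They can be checked from the character tables in~\cite{JK} by a degree count
like Wildon's~\cite{Wildon}. By set-transitivity no constituent has exactly two
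rows. The groups $G_5$ and $G_6$ have index six and contain odd permutations, so
each has a single non-trivial constituent, of degree five. It is not $[2,1^4]$,
since $[6]+[2,1^4]$ is negative on a transposition. This leaves the characters
shown. The group $G_9$ has index $240$ and lies in $A_9$, so
$\pi_{G_9}=\pi_{G_9}'$. It is $3$-transitive, so no non-trivial constituent has
a row of length six or more. The remaining degree $238$ must therefore be made
up from $[5,1^4]$, $[3^3]$ and $[4,4,1]+[3,2,2,2]$, of degrees $70$, $42$ and
$168$. The only solutions are $70+168$ and $70+4\cdot42$, and the second would
give the negative value $2+10-4\cdot6$ on a $3$-cycle.

\begin{proposition}\label{prop:special}
The groups in the table that involve $G_5$, $G_6$ or $G_9$ are multiplicity
free.
\end{proposition}

\begin{proof}
Put $\pi=\pi_{G_j}$. Any two constituents of $\pi$ differ by at least two in the
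length of some column, and also in the length of some row. By Young's rule none
of $\pi\circ[k]$, $\pi\circ[1^k]$ and $\pi'\circ[1^k]$ has a repeated
constituent. The first is the character of $G_j\times S_k$. For $k\ge2$, adding
the second to it gives the character of $G_j\times A_k$, and adding the third
gives that of $(G_j\times S_k)\cap A_{j+k}$.

So suppose $\la$ occurs in both $\alpha\circ[k]$ and $\beta\circ[1^k]$, where
$\alpha$ is in $\pi$ and $\beta$ is in $\pi$ or $\pi'$. Writing $r(\la)$ for the
number of rows, we have
\[
k\le\la_1\le\beta_1+1,\qquad k\le r(\la)\le r(\alpha)+1 .
\]
This gives $k\le10$ for $G_9\times A_k$, and $k\le4$ for
$(G_5\times S_k)\cap A_{5+k}$.

Consider $G_5\times A_k$ or $G_6\times A_k$ with $k\ge3$. Then
$r(\alpha)\ge2$, so $\alpha$ is $[2,2,1]$ or $[2,2,2]$. Thus $\la$ is not a
hook, and $\beta=\alpha$. The $k$ new boxes lie in distinct rows and in distinct
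columns, so each can be added to $\alpha$ by itself. There are just three such
boxes for $[2,2,1]$ and two for $[2,2,2]$, which excludes $k\ge4$ and $k\ge3$
respectively.

For $(G_6\times S_k)\cap A_{6+k}$, the partition $\beta$ is $[1^6]$ or $[3,3]$.
Since $r(\la)\le4$ it is $[3,3]$. Then $\la_1\le4$, so $\alpha=[2,2,2]$, and we
reach the contradiction $3=\beta_2\le\la_2\le\alpha_1=2$.
\end{proof}

\begin{proposition}\label{prop:point}
\begin{enumerate}[(a)]
\item The group $S_1\times B_k$ is multiplicity free, and none of its proper
subgroups is.
\item The group $S_1\times W_\ell$ is multiplicity free. For $\ell\ge3$ so are
$S_1\times W_\ell[\sigma]$ and $S_1\times W_\ell[\sigma\psi]$, but
$S_1\times(A_\ell\wr S_2)$ is not.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The cosets correspond to matchings with $k$ edges on $2k+1$ points. The
union of two of them consists of alternating cycles and one path of even
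length, possibly zero. Reflecting each component interchanges the matchings, so
Gelfand's lemma applies. If the path passes through every point, then only the
identity fixes both matchings. The second claim now follows from
Lemma~\ref{lem:same}.

(b) A coset corresponds to a point together with a partition of the other
points into halves. Take two cosets $(a,\{P,Q\})$ and $(b,\{X,Y\})$, named so
that $b\notin Q$ and $a\notin Y$. Then $P\cap Y$ and $Q\cap X$ both have size
$\ell-|Q\cap Y|$. A permutation of order at most two that exchanges these two
sets, exchanges $a$ and $b$, and fixes all other points, interchanges the
cosets. So Lemma~\ref{lem:two} applies. If $\ell\ge3$, one of $Q\cap X$ and
$Q\cap Y$ contains two points. Their transposition fixes both cosets, and both
$\sigma$ and $\sigma\psi$ take the value $-1$ on it.

Lastly, $A_\ell\wr S_2$ is not normal in $W_\ell$, so the permutation character
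of $W_\ell$ on its cosets has a non-linear constituent, which must be $\phi$.
Hence the character of $S_1\times(A_\ell\wr S_2)$ contains
$[1^\ell]\circ[\ell]\circ[1]$, in which $[\ell+1,1^\ell]$ occurs twice.
\end{proof}

It remains to see that there are no further intransitive families. Call an
orbit $\Delta$ of $H\le S_n$ \textsl{exceptional} if $|\Delta|>2n/3$ and
$H^\Delta$ is a primitive multiplicity-free group that does not contain
$\Alt(\Delta)$.

\begin{proposition}\label{prop:intrans}
An intransitive multiplicity-free group $H$ of degree $n\ge20$ is in the table
or has an exceptional orbit.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a shortest orbit and $\Delta$ its complement, with sizes
$k\le m$. Apply Lemma~\ref{lem:same} to $K=\Sym(\Gamma)\times\Sym(\Delta)$,
whose cosets correspond to $k$-sets. For each $i\le k$, it shows that $H$ is
transitive on the $k$-sets having $i$ points in $\Delta$. Therefore
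$G=H^\Gamma$ is set-transitive, $H^\Delta$ is $i$-homogeneous for all $i\le k$,
and (taking $i=1$) $H$ is transitive on $\Gamma\times\Delta$. Both $G$ and
$H^\Delta$ are multiplicity free, since $\pi_G\circ\pi_{H^\Delta}$ is a summand
of $\pi_H$.

Suppose first that $H^\Delta$ contains $\Alt(\Delta)$. By
Lemma~\ref{lem:diagonal} so does $H$. Then $H/\Alt(\Delta)$ is a subgroup of
$G\times\{\pm1\}$ projecting onto $G$, so it is the whole product or the graph
of a homomorphism $G\to\{\pm1\}$. For each group in Theorem~\ref{thm:BP}, such a
homomorphism is either trivial or the sign. Thus $H$ is one of
\[
G\times S_m,\qquad G\times A_m,\qquad(G\times S_m)\cap A_n,
\]
where the last two coincide if $G\le A_k$. The group $PGL(2,8)$ is not
multiplicity free: it is normal of index three in $G_9$, and the two non-real
characters of the quotient induce to the same character of $S_9$, because all
characters of $S_9$ are real. So $G$ is $S_k$, $A_k$ or some $G_j$. Since
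$n\ge20$, the last claim of Proposition~\ref{prop:young} shows that $H$ is in the
table.

Now suppose that $H^\Delta$ does not contain $\Alt(\Delta)$. As $m\ge10$, it is
not set-transitive, so $k<m/2$ and $m>2n/3$. If $H^\Delta$ is primitive, then
$\Delta$ is exceptional. If not, then it is not $2$-homogeneous, so $k=1$. By
Lemma~\ref{lem:blocks}, $m$ is even and $H^\Delta$ lies in $W_{m/2}$ or
$B_{m/2}$, where $m/2\ge10$. Propositions~\ref{prop:W} and~\ref{prop:point} then
place $H$ in the table.
\end{proof}

\section{Conclusion and Further Work}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $S_n$ and $A_n$ are multiplicity free. The other groups in the table are
covered by Propositions~\ref{prop:W}, \ref{prop:B}, \ref{prop:young},
\ref{prop:special} and~\ref{prop:point}.

Conversely, let $H$ be multiplicity free of degree $n\ge20$, with no exceptional
orbit. If $H$ is primitive it is $A_n$ or $S_n$. If it is transitive and
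imprimitive, then by Lemma~\ref{lem:blocks} and Propositions~\ref{prop:W}
and~\ref{prop:B} it is in the table or is one of the thirteen groups listed in
Theorem~\ref{thm:explicit}. If it is intransitive, it is in the table by
Proposition~\ref{prop:intrans}. By Proposition~\ref{prop:primitive} there are no
exceptional orbits when $n\ge3n_0/2$. So the multiplicity-free groups outside
the table have bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The thirteen groups are multiplicity free by Proposition~\ref{prop:B}. By the
preceding proof, it remains to exclude exceptional orbits, which have length
$m\ge14$ when $n\ge20$. We compare orders, as Turek~\cite{Turek} does.
Mar\'oti~\cite[Corollary~1.4]{Maroti} shows that a primitive group of degree
$m\ge14$ not containing $A_m$ has order at most $2^{m-1}$, with the following
exceptions: $PSL(4,2)$ of degree $15$ and order $20160$; two affine groups of
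degree $16$ and order at most $322560$; and $M_{23}$ and $M_{24}$ in their
natural actions, of order less than $3\cdot10^8$.

A multiplicity-free group of degree $m$ has order at least $f(m)=m!/t_m$. The
degree sum $t_m$ is the number of solutions of $x^2=1$ in $S_m$, so
$t_m=t_{m-1}+(m-1)t_{m-2}$. This gives
\[
f(14)>36000,\qquad f(15)>126000,\qquad f(16)>450000 .
\]
By induction it also gives $\sqrt m\le t_m/t_{m-1}\le\sqrt m+1$, so
$f(m)\ge3f(m-1)$ for $m\ge17$. Thus $f(m)$ exceeds Mar\'oti's bound in every
case.

For the last assertion, a subgroup of index two in $B_k$ has index
$(2k)!/(2^{k-1}k!)$ in $S_{2k}$. Among our thirteen groups this is largest when
$k=32$, and it then exceeds $19!$.
\end{proof}

The constant $n_0$ that comes from Lemma~\ref{lem:index} is effective but very
large, whereas every other step of the argument works from degree $20$ onwards.
It would be interesting to have an equally short elementary proof of
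Proposition~\ref{prop:primitive} with a small constant.

\begin{thebibliography}{99}

\bibitem{BP} R.~A. Beaumont and R.~P. Peterson.
Set-transitive permutation groups.
\textsl{Canad. J. Math.} 7 (1955), 35--42.

\bibitem{Bochert89} A.~Bochert.
Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben
durch Vertauschung derselben erlangen kann.
\textsl{Math. Ann.} 33 (1889), 584--590.

\bibitem{Bochert92} A.~Bochert.
Ueber die Classe der transitiven Substitutionengruppen.
\textsl{Math. Ann.} 40 (1892), 176--193.

\bibitem{DM} J.~D. Dixon and B.~Mortimer.
\textsl{Permutation Groups}. Springer, 1996.

\bibitem{GM} C.~Godsil and K.~Meagher.
Multiplicity-free permutation representations of the symmetric group.
\textsl{Ann. Comb.} 13 (2010), 463--490. Numbering refers to arXiv:math/0612567.

\bibitem{JK} G.~James and A.~Kerber.
\textsl{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

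\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger and J.~Saxl.
Distance transitive graphs with symmetric or alternating automorphism group.
\textsl{Bull. Austral. Math. Soc.} 35 (1987), 1--25.

\bibitem{Macdonald} I.~G. Macdonald.
\textsl{Symmetric Functions and Hall Polynomials}, second edition.
Oxford University Press, 1995.

\bibitem{Maroti} A.~Mar\'oti.
On the orders of primitive groups.
\textsl{J. Algebra} 258 (2002), 631--640.

\bibitem{Saxl} J.~Saxl.
On multiplicity-free permutation representations.
In \textsl{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser.~49,
Cambridge University Press, 1981, 337--353.

\bibitem{Schomburg} B.~Schomburg.
Bochert's results on the minimal degree of multiply transitive permutation groups.
arXiv:2209.12049.

\bibitem{Turek} P.~Turek.
Multiplicity-free induced characters of symmetric groups.
arXiv:2309.07761.

\bibitem{Wildon} M.~Wildon.
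Multiplicity-free representations of symmetric groups.
\textsl{J. Pure Appl. Algebra} 213 (2009), 1464--1477.

\end{thebibliography}

\end{document}
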